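\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\lab}{\lambda_{\mathrm{ab}}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Either}{\mathsf{Or}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Short}{\mathsf{Short}}
\newcommand{\Near}{\mathsf{Near}}
\newcommand{\Bnd}{\mathsf{Bnd}}

\title{Abelian avoidability over two letters is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

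\begin{document}
\maketitle

\begin{abstract}
A word contains a pattern $X_1\cdots X_m$ in the abelian sense if it has a factor
$u_1\cdots u_m$, with every $u_i$ non-empty, such that $u_i$ and $u_j$ are anagrams
whenever $X_i=X_j$. The abelian avoidability index of a pattern is the least number of
letters of an infinite word that does not contain it in this sense.
We show that this index is not computable. From a two-counter machine, we construct
a pattern whose index is $2$ if the machine runs forever and $3$ if it halts.
Thus, abelian avoidability over the binary alphabet is $\Pi^0_1$-complete.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%

The \emph{Parikh vector} $\psi(u)$ of a word $u$, or simply its \emph{vector}, counts the
occurrences of each letter in $u$. A \emph{pattern} is a non-empty word $p=X_1\cdots X_m$ whose
letters are called \emph{variables}. An \emph{assignment} gives to every variable a
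non-zero vector, its \emph{value}. Under a given assignment, $p$ is \emph{realized} in a
word $w$ if $w$ has a factor $u_1\cdots u_m$ such that $\psi(u_i)$ is the value of $X_i$
for every $i$. The words $u_i$ are the \emph{pieces}. If $p$ is realized in $w$ under some
assignment, then $p$ \emph{occurs} in $w$, and otherwise $w$ \emph{avoids} $p$.
These terms always have this abelian meaning here. The \emph{ordinary} notions
require the pieces of a same variable to be equal as words.
The \emph{abelian avoidability index} $\lab(p)$ is the least $k$ such that some infinite
word over $k$ letters avoids $p$. An \emph{abelian $r$-th power} is a factor that realizes $X^r$.

Dekking~\cite{Dekking} proved that $\lab(X^4)=2$ and $\lab(X^3)=3$, and
Ker\"anen~\cite{Keranen} proved that $\lab(X^2)=4$. Currie and Linek~\cite{CL} classified
the patterns with three variables that have a finite index. Long patterns with two
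variables have index $2$~\cite{CV}, and length $15$ is enough~\cite{Rosenfeld}.
See~\cite{FP} for a survey.

Is there an algorithm that decides whether a given pattern can be avoided with a given
number of letters? This question goes back to the problem list of Currie~\cite{Currie},
where abelian avoidability is called strong avoidability.
Ochem~\cite{OchemU} recently obtained a negative answer for ordinary avoidability.
We settle the abelian question.

\begin{theorem}\label{thm:main}
Given a deterministic two-counter machine, one can compute a pattern $p$ such that
$\lab(p)=2$ if the machine runs forever from empty counters, and $\lab(p)=3$ otherwise.
\end{theorem}

Running forever is a $\Pi^0_1$-complete property of these machines~\cite{Minsky}.
Also, by K\H{o}nig's lemma, $\lab(p)\le2$ if and only if $p$ is avoided by binary words of
every length. So Theorem~\ref{thm:main} has the following consequence.

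\begin{theorem}\label{thm:undec}
Deciding whether $\lab(p)\le2$ is $\Pi^0_1$-complete. In particular, $\lab$ is not computable.
\end{theorem}

We work with formulas, as introduced by Cassaigne~\cite{Cassaigne} in the ordinary setting.
A \emph{formula} $F$ is a finite set of patterns, its \emph{fragments}. An \emph{occurrence}
of $F$ in $w$ is an assignment under which every fragment is realized in $w$.
Let $p_F$ be the pattern obtained by listing the fragments, with a new variable between
any two consecutive ones. A word that avoids $F$ avoids $p_F$. The converse holds for
\emph{recurrent} words, that is, infinite words in which every factor appears infinitely often.
Recall that for every infinite word $w$, some recurrent word has only factors of $w$.

The general plan is that of~\cite{OchemU}: simulate the machine by finitely many forbidden
structures, then merge them into one formula with a chain of switches.
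We also take from~\cite{OchemU} the encoding of counters by densities with bounded carries,
a technique that goes back to Kari~\cite{Kari}. The idea of forcing an equality with
fragments that are available in every recurrent word comes from~\cite{OchemI}.
However, the constructions of these papers do not carry over. They rely on the fact that a long
factor of a suitable word reveals its position modulo a large number, and the vector of a
binary factor does not. In fact, the final formulas of~\cite{OchemU} have fragments of length three,
so they occur in every infinite binary word because $\lab(X^3)=3$.

In Section~\ref{sec:towers}, we define binary words whose graph carries a small parabola at
every scale. Quadratic functions were already used against abelian powers by Justin~\cite{Justin}.
Section~\ref{sec:few} describes how long patterns with two or three variables occur in these
words. Section~\ref{sec:one} merges any finite set of patterns into one formula, and
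Section~\ref{sec:machines} simulates the machine. No step uses a computer. Besides~\cite{Minsky},
we need only the following result.

\begin{theorem}[Richomme, Saari, and Zamboni~\cite{RSZ}]\label{thm:rsz}
Let $w$ be an infinite word. If the number of vectors of factors of $w$ of length $\ell$ is bounded
independently of $\ell$, then $w$ contains an abelian $r$-th power for every $r$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%
\section{Towers and the grid lemma}\label{sec:towers}
%%%%%%%%%%%%%%%%%%%%%

We use the absolute constants
$$J=378^2,\qquad M=J!,\qquad \gamma=\frac1{32M},\qquad K=\frac{30}{\gamma^2}.$$
Fix a multiple $n$ of $M$ with $n\ge10^4K$, and put
$$g=n+7,\qquad q=ng,\qquad N=n^2,\qquad \kappa=\frac KN\le\frac1{10^4n}.$$
Every constant in Sections~\ref{sec:towers} to~\ref{sec:one} can be computed from $n$.

For $0\le j\le n$, let $\varphi(j)$ be the largest integer that has the parity of $j$ and is at most
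$Kj(n-j)/n^2$. Then $\varphi(0)=\varphi(n)=0$. The difference $e_j=\varphi(j)-\varphi(j-1)$ is odd and
has absolute value less than $3$, so $e_j=\pm1$.

Let $\Sigma=\{-,\circ,+\}$. We identify these letters with $-1,0,1$, and $\bar x$ denotes the
opposite of $x$. A \emph{label} is a word $\omega=\omega(1)\cdots\omega(n)$ over $\{\circ,+\}$.
For $a\in\Sigma$, we define the \emph{block}
$$[a,\omega]=\prod_{j=1}^n\Bigl({+}\;{\circ}\;e_j\;\omega(j)\;\overline{\omega(j)}\;{\circ}\;{-}\;a^n\Bigr).$$
It has length $q$, its letters add up to $Na$, and it determines $a$ and $\omega$.
The $n$ displayed factors of length $g$ are its \emph{groups}. The first seven letters of a group form
its \emph{head}.

A \emph{tower} is a sequence $w_0,w_1,\dots$ of infinite words over $\Sigma$, with letters indexed from $0$, such that
$$w_t=[w_{t+1}(0),\omega_{t,0}]\;[w_{t+1}(1),\omega_{t,1}]\;[w_{t+1}(2),\omega_{t,2}]\cdots$$
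for some labels $\omega_{t,j}$. Every choice of labels defines a tower. Indeed, $w_t(0)={+}$, and $w_t(i)$
is determined by the labels and by $w_{t+1}(\lfloor i/q\rfloor)$.
The binary word of the tower is $W=c(w_0)$, where $c$ is the morphism
$$c(+)=\zero^N,\qquad c(\circ)=(\zero\one)^{N/2},\qquad c(-)=\one^N.$$
Until Section~\ref{sec:machines}, the tower is arbitrary.

For $v=(v_0,v_1)\in\Z^2$, the \emph{length} of $v$ is $\len v=v_0+v_1$ and its \emph{height} is $\hgt v=v_0-v_1$.
A letter $a$ of $w_t$ expands to a factor of $W$ of length $\ell_t$ and height $ah_t$, where
$$\ell_t=Nq^t,\qquad h_t=N^{t+1}.$$
The \emph{$t$-coordinates} of $v$ are $(\len v/\ell_t,\ \hgt v/h_t)$. Let $\|v\|_t$ be the distance
from this point to $\Z^2$ in the maximum norm. Note that $\|\cdot\|_t$ is symmetric and subadditive.

For an integer $x\ge0$, let $H(x)$ be the height of the prefix of length $x$ of $W$, and let $f_t(x)$
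be the sum of the first $x$ letters of $w_t$. We extend these functions to real $x\ge 0$ by linear
interpolation. We write $\{x\}$ for the fractional part of $x$.

\begin{lemma}\label{lem:shape}
For every $t\ge0$ and every real $x\ge0$,
\begin{gather}
\bigl|H(\ell_tx)/h_t-f_t(x)\bigr|\le\kappa,\label{eq:rough}\\
\bigl|H(\ell_{t+1}x)/h_t-Nf_{t+1}(x)-K\{x\}(1-\{x\})\bigr|\le14.\label{eq:fine}
\end{gather}
\end{lemma}

\begin{proof}
Let $a=w_{t+1}(\lfloor x\rfloor)$ and write $n\{x\}=j+\beta$ with $j$ an integer and $0\le\beta<1$. Then
$$f_t(qx)=Nf_{t+1}(\lfloor x\rfloor)+\varphi(j)+anj+a\max(0,\beta g-7)+y,$$
where $y$ is the contribution of the current head, so that $|y|\le3$.
The maximum differs from $n\beta$ by at most $7$, and $\varphi(j)$ differs from $K\{x\}(1-\{x\})$ by at most $3$.
Hence $f_t(qx)$ is within $13$ of $Nf_{t+1}(x)+K\{x\}(1-\{x\})$.
So~\eqref{eq:rough} for $t$ implies~\eqref{eq:fine} for $t$. Dividing by $N$, we get~\eqref{eq:rough}
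for $t+1$, since $K/4+14\le K$. Finally, the left side of~\eqref{eq:rough} is at most $1/N$ for $t=0$.
\end{proof}

The next lemma replaces the synchronization arguments of the ordinary theory.
For a rational $\eps>0$, we put $I(\eps)=J\lceil q/\eps\rceil$.

\begin{lemma}\label{lem:grid}
Let $\mathcal{B}=\{b_i,b'_i\}$ and $\mathcal{D}=\{d_i,d'_i\}$, where $0\le i\le I(\eps)$, be two families
in $\Z^2$. Suppose that $b+d$ is the vector of a prefix of $W$ for all $b\in\mathcal{B}$ and $d\in\mathcal{D}$.
Suppose also that there are $y,z,\sigma,\xi\in\Z^2$ such that
$$b'_i-b_i=y+i\sigma\quad\text{and}\quad d'_i-d_i=z+i\xi\quad\text{for every }i.$$
Then for every $t\ge0$, we have $\|\sigma\|_t\le\eps$ or $\|\xi\|_t\le\eps$.
\end{lemma}

\begin{proof}
The \emph{phase} of a vector $v$ is $\{\len v/\ell_{t+1}\}$. If $v$ is the vector of a prefix of $W$, then
its \emph{letter} is $w_{t+1}(\lfloor\len v/\ell_{t+1}\rfloor)$.

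Suppose that each family contains $127$ vectors whose phases differ pairwise by at least $\gamma$.
Colour a pair $(b,d)$ of such vectors with the letter of $b+d$ and with the integer part of the sum of the two
phases. There are six colours. Among seven fixed vectors $b$, every $d$ gives the same colour to two of them.
Since $127>6\binom72$, there are $b\ne\tilde b$ and $d\ne\tilde d$ whose four pairs have the same colour.
Let $\alpha,\tilde\alpha,\beta,\tilde\beta$ be their phases. Take the alternating sum of~\eqref{eq:fine} over the
four prefixes. The terms $H$ cancel. The terms $Nf_{t+1}(x)$ cancel modulo $N$, because $f_{t+1}(x)$ is an integer plus
$a\{x\}$, where $a$ is the common letter. So $2K|\alpha-\tilde\alpha|\,|\beta-\tilde\beta|$ is within $56$ of a
multiple of $N$. This is impossible, since this number lies between $2K\gamma^2=60$ and $2K<N-56$.

By symmetry, we can thus assume that the phases of $\mathcal{B}$ are covered by $126$ intervals of length $2\gamma$.
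Fix $d\in\mathcal{D}$. Split $\mathcal{B}$ into $378$ classes according to the interval containing the phase of $b$
and to the letter $a$ of $b+d$. By~\eqref{eq:rough}, the $(t+1)$-coordinates $(x,x')$ of $b+d$ are such that $x'-ax$
is within $\kappa$ of an integer. So two vectors $b,\tilde b$ of a same class satisfy
$\|b-\tilde b\|_{t+1}\le2\gamma+2\kappa\le4\gamma$.

Let $r=\lceil q/\eps\rceil$ and $1\le k\le r$. Two of the indices $i=0,k,\dots,Jk$ give the same pair of classes to
$(b_i,b'_i)$. Hence $\|jk\sigma\|_{t+1}\le8\gamma$ for some $1\le j\le J$, and therefore
$\|kM\sigma\|_{t+1}\le8\gamma M=\frac14$. If $|\theta|\le\frac12$ and each of $\theta,2\theta,\dots,r\theta$ is within $\frac14$ of an
integer, then $|k\theta|\le\frac14$ for every $k\le r$, by induction on $k$. So $\|M\sigma\|_{t+1}\le\frac1{4r}$.
The $t$-coordinates of $\sigma$ are the $(t+1)$-coordinates of $M\sigma$ multiplied by the integers $q/M$ and $N/M$.
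Thus $\|\sigma\|_t\le q/r\le\eps$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Patterns with few variables}\label{sec:few}
%%%%%%%%%%%%%%%%%%%%%

We put
$$R=2gqN,\qquad L=R^2,\qquad \eps_0=\frac{\kappa}{Lq^2}.$$
The \emph{level} of the vector $v$ of a non-empty word is the least $s\ge0$ such that $\len v/\ell_s\le g/100$.
If $s\ge1$, then $\len v/\ell_s>1/(100n)>12\kappa$.

We view a factorization into pieces as a walk. Its points, the \emph{cuts}, are the vectors of the prefixes of $W$ that end
at the ends of the pieces, and its \emph{steps} are the pieces. In $s$-coordinates, every cut is within vertical distance $\kappa$ of the graph of $f_s$.
A \emph{segment} is an interval $[ig+7,ig+g]$ with $i\ge0$ an integer. On a segment, $f_s$ has a constant slope in $\{-1,0,1\}$.
If $j$ is congruent to $0$, $1$, or $6$ modulo $g$, then $a=w_{s+1}(j)$ is respectively $+$, $\circ$, or $-$, and
\begin{equation}\label{eq:line}
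f_s(x)\equiv e_1+a(x-jq-7)\pmod N\qquad\text{for } jq+7\le x\le jq+g.
\end{equation}
Every interval of length $2gq$ contains three such segments, one of each slope.

Let us first show that two long vectors cannot follow three slopes, even approximately.

\begin{lemma}\label{lem:two}
Let $A$ and $B$ be vectors of non-empty factors of $W$ such that $\len A\le\len B$ and $B$ has level $s\ge1$.
Let $v_1,\dots,v_m\in\{A,B\}$, where $m\le L$ and at least $R$ terms are equal to $B$.
Then $W$ has no factor $u_1\cdots u_m$ with $\|\psi(u_i)-v_i\|_{s+2}\le\eps_0$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that the factor exists. Consider the ideal walk that starts at the same point and has steps $v_1,\dots,v_m$.
We use $s$-coordinates. Up to a translation in $q^2\Z\times N^2\Z$, each ideal point is within $Lq^2\eps_0=\kappa$ of the
corresponding cut in both coordinates.

The ideal walk has length at least $R/(100n)\ge2gq$. So it covers three segments as in~\eqref{eq:line}, one of each slope $a$.
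Shorten them by $1$ at both ends. Since $g$ divides $q$, translating $x$ by a multiple of $q^2$ does not change the right side of~\eqref{eq:line}.
Hence, for the ideal points $(x,y)$ above a shortened segment, $y-ax$ is within $3\kappa$ of a fixed residue modulo $N$.
By~\eqref{eq:rough}, a step $(\delta,\eta)$ satisfies $|\eta|\le\delta+2\kappa$, so it changes $y-ax$ by less than $N/2$.
Thus $y-ax$ stays within $3\kappa$ of a fixed real number. It follows that every sum $(\delta,\eta)$ of consecutive steps above this segment satisfies
$$|\eta-a\delta|\le6\kappa.$$
The length of $B$ exceeds $12\kappa$, so $B$ is used above at most one of the three shortened segments.
Above each of the other two, steps equal to $A$ cover a length of at least $n/2$. So the slope of $A$ is within $12\kappa/n<\frac12$
of two distinct integers, a contradiction.
\end{proof}

\begin{lemma}\label{lem:binary}
If a pattern of length $L$ with at most two variables is realized in $W$, then it has two variables and their values are
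$\psi(\zero)$ and $\psi(\one)$.
\end{lemma}

\begin{proof}
Every factor of $W$ of length $R$ contains $\zero^{Nn}$, $\one^{Nn}$, and $(\zero\one)^{Nn/2}$.
If it is covered by pieces of level $0$, then each of these three words contains two consecutive pieces.

The pieces of an abelian $R$-th power have level $0$ by Lemma~\ref{lem:two}. They would consist only of $\zero$'s and only of $\one$'s, so $W$ contains no such power.
Thus our pattern has two variables, and each appears at least $R$ times. By Lemma~\ref{lem:two} again, both values have level $0$.
So they are $\psi(\zero^i)$ and $\psi(\one^j)$, and the two pieces inside $(\zero\one)^{Nn/2}$ give $i=j=1$.
\end{proof}

A \emph{run} is a maximal factor consisting of a single repeated letter. Inside a concatenation of blocks, a run either has length at most $3$ or is \emph{long}.
The long runs, with the letter that follows them, are
\begin{equation}\label{eq:runs}
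{\circ}^{n}\text{ followed by }{+},\qquad {+}^{n+1}\text{ followed by }{\circ},\qquad {-}^{n+1}\text{ followed by }{+}.
\end{equation}
In the next lemma, a word over $\Sigma$ is also seen as a pattern with three variables.

\begin{lemma}\label{lem:ternary}
Let $u=u'u''u'''$ be a factor of a concatenation of blocks, with $|u'|=|u'''|=3g$ and $|u''|=L$.
If the pattern $u$ occurs in $W$, then the word $u''$ is a factor of some $w_s$.
\end{lemma}

\begin{proof}
Let $B$ be a variable with a longest value, and let $s$ be the level of this value. We use $s$-coordinates, so every step has length at most $g/100$.
Every head contains the three variables, and $B$ has length at least $1/N$. So the steps of $u''$ cover a length of at least $2gq$, and thus cover
three segments, one of each slope.

If $B$ has length at most $1/(100n)$, then $s=0$ and the segment of slope $1$ is a factor $\zero^{Nn}$ that contains more than $2g$ pieces.
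Then no variable contains the letter $\one$, which is absurd. So $B$ has length more than $1/(100n)>4\kappa$.

\medskip\noindent\emph{The slopes.}
A variable with coordinates $(\delta,\eta)$ \emph{fits} the slope $a$ if $|\eta-a\delta|\le2\kappa$.
A step inside a segment fits its slope, and a variable of length more than $4\kappa$ fits at most one slope.
Take two slopes that $B$ does not fit. The steps inside each of the two corresponding segments form a factor of $u$ without $B$. So there are fewer
than $2g$ of them, and they cover a length of at least $g/2$. One of them has length at least $\frac14$.
Hence each of the two other variables fits exactly one of these two slopes, and the steps inside the third segment are equal to $B$.
We get a permutation $\theta$ of $\Sigma$ such that every step inside any segment of slope $a$ is the variable $\theta(a)$.
Let $(\delta_a,\eta_a)$ be the coordinates of $\theta(a)$.

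\medskip\noindent\emph{The lengths.}
Our segment of slope $a$ contains at least $n/\delta_a-2>3$ steps. They belong to a long run of $u$, which is complete thanks to $u'$ and $u'''$.
By~\eqref{eq:runs}, $n/\delta_a-2\le n+1$.

Suppose that this run also has a step inside an adjacent segment. That segment has slope $a$ too, and the values of $f_s(x)-ax$ on the two segments differ by
$|e_j-7a|\ge1$ for some $j$. At most $10$ steps lead from a cut in one segment to a cut in the other, and each of them changes $y-ax$ by at most $2\kappa$.
This gives $1\le22\kappa$, which is false. So the run extends by less than $7+2\delta_a$ beyond each end of the segment, and $n\delta_a\le n+14+4\delta_a$.

Altogether, $|\delta_a-1|\le20/n$. With $\vartheta=\frac1{100}$, we thus have $|\delta_a-1|\le\vartheta$, $|\eta_a-a|\le\vartheta$, and $2\kappa\le\vartheta$.

\medskip\noindent\emph{The letters.}
Consider a head of $w_s$ that occupies $[x_0,x_0+7]$ and such that the walk covers $[x_0-2,x_0+9]$. Let $x$ be the abscissa of the last cut with $x\le x_0+1$.
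If $x<x_0$, then $x$ is within $\vartheta$ of $x_0$. Otherwise $f_s(x+1)-f_s(x)=x_0+1-x$, because the head starts with ${+}\,{\circ}$.
This number is within $2\vartheta$ of the height of the next step, and so within $3\vartheta$ of an integer.
In both cases, there are consecutive cuts within $11\vartheta$ of $x_0-1,x_0,\dots,x_0+8$.
By comparing heights, we see that the step above each of these nine letters $b$ of $w_s$ is $\theta(b)$.
The remaining steps between two consecutive heads are inside a segment.

Therefore, a factor of $u$ containing $u''$ is obtained as follows: take a factor of $w_s$ that starts and ends with a head, replace each word $a^n$ between two heads by
some $a^{n'}$ with $n'\ge n/2$, and apply $\theta$. The three values of $a$ appear. By~\eqref{eq:runs}, $\theta$ commutes with the map
${\circ}\mapsto{+}$, ${+}\mapsto{\circ}$, ${-}\mapsto{+}$. The three letters have different numbers of preimages under this map, so $\theta$ is the identity.
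Then~\eqref{eq:runs} gives $n'=n$ every time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{One formula for many patterns}\label{sec:one}
%%%%%%%%%%%%%%%%%%%%%

This section proves the following statement.

\begin{theorem}\label{thm:merge}
Given $n$ and a finite non-empty set $\cP$ of patterns, one can compute a formula $F$ with these properties.
\begin{enumerate}[(a)]
\item If a pattern of $\cP$ occurs in a recurrent binary word, then so does $F$.
\item For every tower, if $W$ avoids every pattern of $\cP$, then $W$ avoids $F$.
\item For every tower, the ternary word $w_0$ avoids $F$.
\end{enumerate}
\end{theorem}

Every formula occurs in a word that has abelian powers of all exponents: give the same value to all the variables.
So throughout this section, $w$ denotes a recurrent binary word whose abelian powers have bounded exponent.
In particular, $w$ contains $\zero\one$, $\one\zero$, and at least one of $\zero\zero$ and $\one\one$.
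By recurrence, any factors $x_1,\dots,x_m$ of $w$ extend to a factor $x_1y_1\cdots x_my_m$ with non-empty words $y_i$.

We build $F$ from auxiliary formulas. Each has some displayed arguments, and its other variables are new in every copy.
It \emph{holds} in a word, for given values of the arguments, if these values extend to an occurrence.
We identify a variable with its value, and the value of a word of variables is the sum of its terms.
For a word $x$, we write $X=x$ instead of $X=\psi(x)$.

Let $I=I(\eps)$. Given patterns $T_0,\dots,T_I$ and $T'_0,\dots,T'_I$, we define the fragment
$$\Gamma_\eps(T;T')=\prod_{j=0}^{I}\bigl(C\,D\,T'_j\,D'\,C\,S'_j\bigr),
\qquad\text{where } C=T_0S_1T_1\cdots S_IT_I$$
and $D,D',S_i,S'_j$ are new variables. It has two properties.
\begin{itemize}
\item[($\Gamma1$)] If every $T_i$ is realized in $w$ and all the $T'_j$ are realized by the same factor of $w$, then $\Gamma_\eps(T;T')$ holds in $w$. This follows from recurrence.
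\item[($\Gamma2$)] If $\Gamma_\eps(T;T')$ holds in $W$ with $T_i=T_0+i\sigma$ and $T'_j=T'_0+j\xi$, then for every $t$ we have $\|\sigma\|_t\le\eps$ or $\|\xi\|_t\le\eps$.
\end{itemize}
To get ($\Gamma2$), apply Lemma~\ref{lem:grid}. Let $b_i$ and $b'_i$ be the values of the prefixes of $C$ that end just before and just after $T_i$.
Let $d_j$ and $d'_j$ be the vectors of the prefixes of $W$ that end just before the two copies of $C$ in the $j$-th factor.

\begin{lemma}\label{lem:eq}
For all patterns $U$ and $V$, one can compute a formula $\Eq(U,V)$ such that:
\begin{itemize}
\item it holds in $w$ if $U$ and $V$ are realized in $w$ and have the same value;
\item if it holds in $W$, then $U$ and $V$ have the same value.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $V$ is a variable. Take $\eps=1/(2q)$ and new variables $Y_1,\dots,Y_I$. The formula is $\Gamma_\eps(T;T)$ with
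$$T_i=UY_1\cdots UY_i\;VY_{i+1}\cdots VY_I.$$
If $U$ is realized by a factor $x$ of $w$ with $V=x$, then one factor $xy_1\cdots xy_I$ realizes every $T_i$, and ($\Gamma1$) applies.

If the formula holds in $W$, then $\sigma=U-V$ satisfies $\|\sigma\|_t\le1/(2q)$ for every $t$, by ($\Gamma2$).
Suppose that $\sigma\ne0$. The maximum norm of its $t$-coordinates is at least $1/N$ for $t=0$, tends to $0$, and is divided by at most $q$ when $t$ increases by $1$.
So it lies in $\bigl(\frac1{2q},\frac12\bigr]$ for some $t$, a contradiction.

In general, take a new variable $X$ and the union of $\Eq(U,X)$ and $\Eq(V,X)$.
\end{proof}

\begin{lemma}\label{lem:or}
For every rational $\eps>0$, one can compute a formula $\Either_\eps(X,X';V,V')$ such that:
\begin{itemize}
\item it holds in $w$ if its four arguments are letters and $X=X'$ or $V=V'$;
\item if it holds in $W$, then for every $t$ we have $\|X-X'\|_t\le\eps$ or $\|V-V'\|_t\le\eps$.
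\end{itemize}
\end{lemma}

\begin{proof}
Take new variables $Y_0,\dots,Y_I$ and $Z_0,\dots,Z_I$. The formula consists of $\Gamma_\eps(Y;Z)$ and of
$$\Eq(Y_iX,\,Y_{i+1}X'),\qquad \Eq(Z_iV,\,Z_{i+1}V')\qquad(0\le i<I).$$
The second item follows from Lemma~\ref{lem:eq} and ($\Gamma2$).

By Theorem~\ref{thm:rsz}, there is a length for which the factors of $w$ have at least $I+3$ vectors. Slide a window of this length along $w$.
Its number of $\zero$'s changes by at most one at a time, and reaches its two extreme values infinitely often. So it leaves every intermediate value both upwards and downwards.
This gives $I+1$ vectors with consecutive numbers of $\zero$'s, each of which is the vector of a factor followed by $\zero$ and of a factor followed by $\one$.
If $X\ne X'$, we give these values to the $Y_i$, in the order such that $Y_{i+1}-Y_i=X-X'$. Then the equations on the $Y_i$ hold in $w$. We do the same for the $Z_i$ if $V\ne V'$.

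\emph{Case $V=V'$.} Let all the $Z_i$ be one factor that is followed by the letter $V$. If $X=X'$, choose the $Y_i$ similarly. Then ($\Gamma1$) applies.

\emph{Case $V\ne V'$ and $X=X'$.} Let $u$ be a factor of $w$ that starts with the letter $X$ and contains, for every $j$, a factor with vector $Z_j$, say between the offsets $o_j$ and $o'_j$.
Choose successively factors of $w$ of the forms
$$uyu,\qquad v=(uyu)s_1(uyu)\cdots s_I(uyu),\qquad v\,r\,u\,r'\,v.$$
Put $Y_i=uy$, $S_i=us_i$, $D=ur$, and $D'=ur'$. The equations on the $Y_i$ hold, since $uy$ is followed by $X$.
Each of these words goes from the beginning of a copy of $u$ to the beginning of the next displayed copy. Its vector does not change if we move both ends to the same offset in these copies.
So $vrur'v$ contains a realization of $CDZ_jD'C$: cut the copies of $u$ at offset $o_j$ in the first $v$, at offsets $o_j$ and $o'_j$ in the middle, and at offset $o'_j$ in the second $v$.
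Now $I+1$ separated copies of $vrur'v$ give a realization of $\Gamma_\eps(Y;Z)$.
\end{proof}

This disjunction is only approximate. It becomes exact on vectors of bounded length, so we need a formula that bounds a variable in $W$ and allows it to be any letter in $w$.
We proceed in two steps, because one letter of $w$ may be rare.
Let $\mathtt{a}^\mu$ be a longest run of $w$ and let $\mathtt{b}$ be the other letter.

\begin{lemma}\label{lem:base}
One can compute a formula $\Base(A)$ and an integer $r_0\ge3$ with these properties, where $\alpha=\max(1,\lfloor\mu/r_0\rfloor)$.
\begin{itemize}
\item If $\mu<R$, then $\Base(A)$ holds in $w$ when $A$ is any letter.
\item If $\mu\ge R$, then $\Base(A)$ holds in $w$ for $A=\mathtt{a}^\alpha$.
\item If $\Base(A)$ holds in $W$, then $\len A\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be a new variable. Let $u_1,\dots,u_r$ be the words of length $L$ over $\{A,B\}$ in which both variables appear at least $R$ times, and let $u_{k,i}$ be the $i$-th variable of $u_k$.
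Put $\eps=\eps_0/(r+1)$, $Q_0=A$, and $Q_r=B$. The formula consists of the fragments $X_1\cdots X_R$ and $X'_1\cdots X'_L$, and of
\begin{align*}
&\Either_\eps(X_i,A;X_i,B)&&(1\le i\le R),\\
&\Either_\eps(Q_{k-1},Q_k;X'_i,u_{k,i})&&(1\le k\le r,\ 1\le i\le L).
\end{align*}
Let $r_0$ be the length of its longest fragment.

If $\mu<R$, let $B$ be the letter other than $A$, and let the $X_i$ and the $X'_i$ be the letters of any factors of lengths $R$ and $L$.
The second factor spells some $u_k$. Put $Q_j=A$ for $j<k$ and $Q_j=B$ for $j\ge k$.
If $\mu\ge R$ and $\alpha=1$, let $B$, the $Q_j$, and the $X_i$ be $\mathtt{a}$, and let the $X'_i$ be the letters of any factor.
In both cases, Lemma~\ref{lem:or} applies. If $\alpha>1$, give the value $\mathtt{a}^\alpha$ to every variable. All the fragments are then realized inside $\mathtt{a}^\mu$.

Now suppose that the formula holds in $W$ and that the longer of $A$ and $B$ has level $s\ge1$.
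If $\|A-B\|_{s+2}\le r\eps$, then every $X_i$ is within $\eps_0$ of this longer vector for $\|\cdot\|_{s+2}$.
Otherwise $\|Q_{k-1}-Q_k\|_{s+2}>\eps$ for some $k$, so that $\|X'_i-u_{k,i}\|_{s+2}\le\eps$ for every $i$.
Both cases contradict Lemma~\ref{lem:two}. So $A$ has level $0$, and $\len A\le R$.
\end{proof}

\begin{lemma}\label{lem:bnd}
One can compute a formula $\Bnd(Z)$ and an integer $\beta$ such that:
\begin{itemize}
\item $\Bnd(Z)$ holds in $w$ when $Z$ is any letter;
\item if $\Bnd(Z)$ holds in $W$, then $\len Z\le\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $3\alpha\le\mu\le2r_0\alpha$ if $\mu\ge R$. We first define $\Short(S)$ as the union of
$$\Eq(SY,\,A_1A_2A_3),\quad\Base(A_1),\quad\Base(A_2),\quad\Base(A_3).$$
In $W$, it implies $\len S\le3R$. If $\mu<R$, it holds in $w$ for every letter $S$: use a factor of length $3$ that starts with $S$.
If $\mu\ge R$, it holds in $w$ for $S=\mathtt{a}^d$ with $1\le d\le2\alpha$: use the factor $\mathtt{a}^{3\alpha}$.

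Next, we define $\Near(Z,Z')$ as the union of
$$\Eq(XZ,YV),\quad\Eq(XZ',YV'),\quad\Eq(VS,V'S'),\quad\Short(S),\quad\Short(S').$$
In $W$, it implies $Z'-Z=S-S'$, so the length and the height of $Z'-Z$ are at most $6R$ in absolute value. It holds in $w$ in the following two situations.
\begin{itemize}
\item $\mu<R$ and $Z,Z'$ are letters. Let $X=Y$ be a letter that can be followed by both letters. Put $V=Z$ and $V'=Z'$, and let $S$ and $S'$ be the letters other than $V$ and $V'$, respectively.
\item $\mu\ge R$, $Z=z$, and $Z'=z\mathtt{a}^d$, where $z$ is non-empty, $z\mathtt{a}^d$ is a factor, and $0\le d\le\alpha$.
Choose a letter $x$ such that $xz\mathtt{a}^d$ is a factor, and write $xz=yv$ with $v$ a letter.
Put $X=x$, $Y=y$, $V=v$, $V'=v\mathtt{a}^d$, $S=\mathtt{a}^{d+1}$, and $S'=\mathtt{a}$.
The word $v\mathtt{a}^{d+1}$ is a factor, since $\mathtt{b}\mathtt{a}^\mu$ is a factor and $d+2\le\mu$.
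\end{itemize}

Finally, $\Bnd(Z)$ consists of the fragment $Z_1\cdots Z_R$ and of
$$\Near(Z_{j,i-1},Z_{j,i})\qquad(1\le j\le R,\ 1\le i\le2r_0),$$
where $Z_{j,0}=Z$ and $Z_{j,2r_0}=Z_j$. Let $Z$ be a letter. If $\mu<R$, let the $Z_j$ be the letters of any factor and let the intermediate variables be letters.
If $\mu\ge R$ and $Z=\mathtt{a}$, let every $Z_{j,i}$ be $\mathtt{a}$. If $\mu\ge R$ and $Z=\mathtt{b}$, take a factor
$\mathtt{b}\mathtt{a}^{d_1}\cdots\mathtt{b}\mathtt{a}^{d_R}$ and put $Z_{j,i}=\mathtt{b}\mathtt{a}^{\min(i\alpha,d_j)}$. This works because $d_j\le2r_0\alpha$.

Suppose that $\Bnd(Z)$ holds in $W$. Then $\|Z_j-Z\|_{s+2}\le12r_0R/h_{s+2}$ for all $j$ and $s$.
Let $s_0\ge1$ be such that this bound is at most $\eps_0$ for $s=s_0$. By Lemma~\ref{lem:two} with $A=B=Z$, the level of $Z$ is less than $s_0$. So we can take $\beta=\ell_{s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
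Choose $t$ with $h_t\ge4\beta$ and put $\eps=1/(2\ell_t)$. If $v\ne v'$ are vectors of words of length at most $\beta$, then $\|v-v'\|_t\ge1/\ell_t>\eps$.
Let $\Either(X,X';V,V')$ be the union of $\Either_\eps(X,X';V,V')$ and of the formulas $\Bnd$ on its four arguments.
In $W$, it implies that $X=X'$ or $V=V'$. In $w$, it holds whenever the arguments are letters that satisfy this disjunction.

Write $\cP=\{p_1,\dots,p_r\}$ and take variables $Q_0,\dots,Q_r$. The formula $F$ consists of:
\begin{enumerate}[(i)]
\item the fragment $X_1\cdots X_L$, and $\Either(X_i,Q_0;X_i,Q_r)$ for $1\le i\le L$;
\item for every $k$, a fragment $X_{k,1}\cdots X_{k,|p_k|}$ of distinct new variables;
\item for every $k$ and all positions $i<j$ that carry the same variable in $p_k$, the formulas
$$\Eq(X_{k,i}V,\,X_{k,j}V')\quad\text{and}\quad\Either(Q_{k-1},Q_k;V,V'),$$
where $V$ and $V'$ are new for each triple $(k,i,j)$.
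\end{enumerate}

Suppose that $p_k$ occurs in $w$. Put $Q_j=\zero$ for $j<k$ and $Q_j=\one$ for $j\ge k$, and let the $X_i$ be the letters of any factor.
Let the $X_{k,i}$ be the pieces of a realization of $p_k$. In (iii), let $V=V'$ be the letter that follows the $i$-th piece.
For $k'\ne k$, let the $X_{k',i}$ be the letters of any factor, and let $V$ and $V'$ be the letters other than $X_{k',i}$ and $X_{k',j}$, respectively.
Every auxiliary formula holds in $w$. This proves (a).

Consider an occurrence of $F$ in $W$. By (i), every $X_i$ is equal to $Q_0$ or to $Q_r$. By Lemma~\ref{lem:binary}, $Q_0$ and $Q_r$ are two distinct letters.
So $Q_{k-1}\ne Q_k$ for some $k$. For this $k$, we get $V=V'$ and thus $X_{k,i}=X_{k,j}$ throughout (iii). Hence $p_k$ occurs in $W$. This proves (b).

The morphism $c$ maps an occurrence of $F$ in $w_0$ to an occurrence in $W$ with $\len Q_0\ge N$. We have just seen that there is none. This proves (c).
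\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Counter machines}\label{sec:machines}
%%%%%%%%%%%%%%%%%%%%%

We first check that blocks can be recognized locally. The \emph{complement} of a binary word is its image under the exchange of $\zero$ and $\one$.

\begin{lemma}\label{lem:sync}
Let $b$ be a block and let $v$ be a concatenation of blocks. As a factor, $b$ can appear in $v$ only at positions divisible by $q$, and $c(b)$ can appear in $c(v)$ only at positions divisible by $Nq$.
Moreover, $c(b)$ is not a factor of the complement of $c(v)$.
\end{lemma}

\begin{proof}
The first long run of $b$ must coincide with a long run of $v$, so the groups are aligned. If the blocks are not aligned, then $e_1\cdots e_n$ is equal to a non-trivial cyclic shift of itself.
Then $\varphi$ vanishes at all the multiples of a proper divisor of $n$. One of these multiples lies in $[n/3,2n/3]$, where $\varphi\ge2K/9-2>0$. This is a contradiction.

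Positions start from $0$. In $c(v)$, the middle letter of a factor $\one\zero\zero$ is at position $0$ modulo $N$, and the middle letter of a factor $\zero\one\one$ is at position $0$ or $-1$ modulo $N$.
The word $c(b)$ contains $\one\zero\zero$, so it can appear in $c(v)$ only at multiples of $N$, and the first assertion applies.
It also contains $\zero\one\one$ with its middle letter at position $-1$ modulo $N$, because $b$ contains ${\circ}\,{-}$.
If $c(b)$ appeared at position $x$ in the complement of $c(v)$, then we would have both $x\in\{0,-1\}$ and $x-1=0$ modulo $N$, which is impossible.
\end{proof}

A \emph{transition} $\tau$ of a two-counter machine has a source state and a target state. For $i=1,2$, it may test that counter $i$ is zero, and it adds $\Delta_i(\tau)\in\{-1,0,1\}$ to this counter.
The machine \emph{runs forever} if there is an infinite path $\tau_0\tau_1\cdots$ of transitions from the initial state such that the numbers
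$$\nu_{t,i}=\Delta_i(\tau_0)+\dots+\Delta_i(\tau_{t-1})$$
are non-negative, and $\nu_{t,i}=0$ whenever $\tau_t$ tests counter $i$.
The word $w_t$ will record $\tau_t$, and will store counter $i$ as a sequence of bits with density $2^{-\nu_{t,i}}$.

A \emph{tag} is a tuple $(\tau,x_1,x_2,k_1,k_2)$, where $\tau$ is a transition, $x_i\in\{0,1\}$, $k_i$ is an integer in $[-4q,2]$, and $x_i=1$ if $\tau$ tests counter $i$.
It is \emph{initial} if $\tau$ leaves the initial state and $x_1=x_2=1$.
The number of tags is polynomial in $n$. We choose $n$ as in Section~\ref{sec:towers} and so large that there are at most $2^n$ tags, and we identify the tags with distinct labels.

A \emph{superblock} is a word $[a_1,\omega_1]\cdots[a_q,\omega_q]$ such that $a_1\cdots a_q$ is a block $[a,\omega]$, where all these labels are tags.
The $\omega_j$ are its \emph{lower} tags and $\omega$ is its \emph{upper} tag.
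By applying Lemma~\ref{lem:sync} twice, we see that a superblock can appear in a concatenation of superblocks only at positions divisible by $q^2$.
A finite or infinite concatenation of superblocks is \emph{legal} if:
\begin{itemize}
\item all the lower tags have the same transition $\tau$;
\item the transition of every upper tag leaves the target of $\tau$;
\item whenever a superblock with tags $\omega_1,\dots,\omega_q$ and $\omega$ is followed by a superblock with upper tag $\omega'$, we have for $i=1,2$
\begin{equation}\label{eq:carry}
k_i(\omega')-k_i(\omega)=2^{1+\Delta_i(\tau)}q\,x_i(\omega)-2\sum_{j=1}^qx_i(\omega_j).
\end{equation}
\end{itemize}

Let $\cP$ consist of the following words, seen as patterns with at most three variables:
\begin{itemize}
\item the binary words of length $L$ that are not a factor of $c(v)$ or of its complement, for any concatenation $v$ of blocks with initial tags;
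\item the factors $u'u''u'''$ of concatenations of blocks such that $|u'|=|u'''|=3g$, $|u''|=L$, and $u''$ is not a factor of a legal word.
\end{itemize}
This set is finite, contains $\zero^L$, and can be computed from the machine.

\begin{lemma}\label{lem:forever}
If the machine runs forever, then there is a tower whose binary word avoids every pattern of $\cP$.
\end{lemma}

\begin{proof}
Let the tag $\omega_{t,j}$ have the transition $\tau_t$. For each counter $i$, put $\rho_t=2^{-\nu_{t,i}}$ and
\begin{align*}
x_i(\omega_{t,j})&=\lfloor(j+1)\rho_t\rfloor-\lfloor j\rho_t\rfloor,\qquad k_i(\omega_{0,j})=0,\\
k_i(\omega_{t+1,j})&=2^{1+\Delta_i(\tau_t)}q\lfloor j\rho_{t+1}\rfloor-2\lfloor qj\rho_t\rfloor.
\end{align*}
The last expression would vanish without the floors, so it lies in $[-4q,2]$. If $t=0$ or if $\tau_t$ tests counter $i$, then $\rho_t=1$ and all the bits $x_i(\omega_{t,j})$ are $1$.
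So these are tags, and the $\omega_{0,j}$ are initial. Taking differences gives~\eqref{eq:carry}, so every $w_t$ is legal.
Now $W$ avoids the patterns of the first kind by Lemma~\ref{lem:binary}, and those of the second kind by Lemma~\ref{lem:ternary}.
\end{proof}

\begin{lemma}\label{lem:decode}
If an infinite binary word $w$ avoids every pattern of $\cP$, then the machine runs forever.
\end{lemma}

\begin{proof}
No factor of $w$ belongs to $\cP$. Since $L\ge2Nq$, we can assume, after complementing $w$ if needed, that $w$ contains $c(b)$ for a block $b$ with an initial tag.
Apply Lemma~\ref{lem:sync} to the factor of length $L$ that starts with this copy of $c(b)$. It shows that $c(b)$ is followed by the image of another such block.
So $w$ has a suffix $c(v_0)$, where $v_0$ is a concatenation of blocks with initial tags.

We construct infinite concatenations of blocks $v_0,v_1,\dots$ such that a suffix of $w$ is obtained from $v_t$ by replacing each letter $a$ by some word of length $\ell_t$ and height $ah_t$.
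Suppose that $v_t$ is constructed. Every factor of $v_t$, seen as a pattern, occurs in $w$. So every factor of length $L$ of $v_t$ that starts after the first $3g$ letters is a factor of a legal word.
Since $L\ge2q^2$, the word $v_t$ contains a superblock beyond this point, and every such superblock is followed by another one with which it forms a legal word.
Hence $v_t$ has a legal suffix. Let $\tau_t$ be the transition of its lower tags. We obtain $v_{t+1}$ from this suffix by replacing every block $[a,\omega]$ by $a$.
The tags of $v_{t+1}$ are the upper tags of the suffix, so $\tau_0\tau_1\cdots$ is a path from the initial state.

Fix a counter $i$. The bits $x_i$ have density $1$ in the tags of $v_0$. Sum~\eqref{eq:carry} over the first $m$ superblocks of the legal suffix of $v_t$, and divide by $2qm$.
The left side tends to $0$. So if the bits have density $\rho$ in $v_t$, then they have density $2^{-\Delta_i(\tau_t)}\rho$ in $v_{t+1}$.
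Thus their density in $v_t$ exists and is equal to $2^{-\nu_{t,i}}$. A density is at most $1$, so $\nu_{t,i}\ge0$.
If $\tau_t$ tests counter $i$, then all but finitely many of these bits are $1$, so $\nu_{t,i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $n$ and $\cP$ as above, then the formula $F$ of Theorem~\ref{thm:merge}, and let $p=p_F$.
Every pattern occurs in the infinite unary word, so $\lab(p)\ge2$. By Theorem~\ref{thm:merge}(c), $\lab(p)\le3$.

If the machine runs forever, then some binary word $W$ avoids $F$, by Lemma~\ref{lem:forever} and Theorem~\ref{thm:merge}(b). So $\lab(p)=2$.
Conversely, if $\lab(p)=2$, then a recurrent binary word avoids $p$, and thus avoids $F$. It avoids every pattern of $\cP$ by Theorem~\ref{thm:merge}(a).
By Lemma~\ref{lem:decode}, the machine runs forever.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:con}
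%%%%%%%%%%%%%%%%%%%%%

When $\lab(p)>2$, a backtracking search over the binary words avoiding $p$ terminates.
By Theorem~\ref{thm:undec}, no computable function of $|p|$ bounds the depth of this search.

Our proof leaves two natural questions open.
\begin{itemize}
\item Is $\lab(p)\le k$ undecidable for each fixed $k\ge3$? Lemma~\ref{lem:or} uses the fact that the vectors of the binary factors of a given length form an arithmetic progression.
This fails over larger alphabets.
\item How many variables are needed before $\lab(p)\le2$ becomes hard to settle in practice? We made no attempt to keep the patterns small, and the ones above are far too large to be written down.
\end{itemize}

\end{document}
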